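\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ACT}{\mathsf{AC}^{*}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\NOR}{\operatorname{NOR}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lad}{\mathcal{L}}
\newcommand{\desc}{\operatorname{desc}}

\title[Intuitionistic model checking and the depth of the model]
{Intuitionistic model checking in depth $\log^i n$ is $\AC^i$-complete,
and validity with one variable is $\NC^1$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the model checking problem for intuitionistic propositional logic by the depth of the model and the number of variables. The $\AC^1$ upper bound of Mundhenk and Wei\ss{} for one variable extends to any number of variables, provided that the set of true subformulas changes only logarithmically often along each chain of the model. With one variable this condition always holds. On models of depth $O(\log^i n)$ the problem is $\AC^i$-complete, already with two variables. We also compute the Rieger-Nishimura index of a formula in $\NC^1$, and so prove that validity with one variable is $\NC^1$-complete.
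\end{abstract}

\maketitle

\section{Introduction}

In intuitionistic propositional logic $\IPC$, the truth of an implication in a state of a Kripke model depends on all later states. This makes formulas harder to evaluate than in classical logic, where evaluation is $\NC^1$-complete \cite{Buss}. Mundhenk and Wei\ss{} proved that model checking for $\IPC$ is $\AC^1$-complete with one variable \cite{MW1} and $\mathsf P$-complete with two \cite{MW2}. Their $\AC^1$ algorithm rests on Nishimura's list of all formulas in one variable \cite{Nis}. For the validity problem with one variable they obtained the upper bound $\mathsf{LOGdetCFL}$, reported the space bound $O(\log n\log\log n)$ of \v Svejdar, and left the exact complexity open. With two variables validity is $\mathsf{PSPACE}$-complete \cite{Ryb}.

We show that the $\AC^1$ bound does not depend on the number of variables. It holds whenever the set of true subformulas changes only $O(\log n)$ times along each chain of the model. This covers all instances with one variable, and all instances on models of logarithmic depth. More generally, we prove matching upper and lower bounds for every depth bound $d(n)$. The main cases are the following, where each entry is a completeness result.

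\begin{center}
\medskip
\begin{tabular}{l|cc}
depth of the model & one variable & two or more variables\\ \hline
$O(1)$ & $\NC^1$ & $\NC^1$\\
$O(d)$, \ $\log n/\log\log n\le d\le\log n$ & $\AC[d]$ & $\AC[d]$\\
$O(\log^i n)$, \ $i\ge1$ & $\AC^1$ & $\AC^i$
\end{tabular}
\medskip
\end{center}

\noindent
Here $\AC[d]$ refers to circuits of unbounded fan-in and depth $O(d)$. Theorem~\ref{thm:main} gives the full classification, including the depths below $\log n/\log\log n$.

We also bound the depth of circuits with fan-in two. On a frame of depth $d$ and branching $b$, a formula $\phi$ can be evaluated in depth $O(\log|\phi|+d\log b)$. Applied to the Rieger-Nishimura ladder, this puts the computation of the normal form of a formula with one variable into $\NC^1$. Hence validity with one variable is $\NC^1$-complete, which answers the question in \cite{MW1}. For $i\ge2$, the same bound leads to $\NC^i$-completeness on models of depth $O(\log^i n)$ and branching two.

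Intuitionistic formulas cannot in general be rewritten in logarithmic depth \cite[Appendix~B]{Jer}. We therefore evaluate contexts, i.e.\ formulas with a hole. This method is standard in parallel term evaluation \cite{MT,KLL}, and we use it in the form given by Ganardi and Lohrey \cite{GL}. The new ingredient is a description of an intuitionistic context by a constant number of bits per state and edge of the frame. Our lower bounds adapt constructions from \cite{MW1,MW2,Ryb}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:contexts} studies contexts and computes the Rieger-Nishimura index. Section~\ref{sec:depth} proves the lower and upper bounds in terms of depth, and Section~\ref{sec:binary} treats branching two. The completeness theorems are collected in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Complexity (see e.g.\ \cite{BIS,Imm})}
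The input length is $n$, and $\log n$ means $\lceil\log_2n\rceil$. By $\FO$ we mean first-order definability with order and BIT, i.e.\ uniform $\AC^0$. By $\NC^1$ we mean alternating logarithmic time. Counting, parsing a formula, running a finite automaton and evaluating a Boolean formula are in $\NC^1$. The last problem is $\NC^1$-complete under $\FO$ reductions \cite{Buss}. For $i\ge2$, $\NC^i$ is logspace-uniform.

A \emph{depth bound} is a nondecreasing function $d$ with $1\le d(n)\le n$ that is $\FO$-computable from $1^n$. The class $\AC[d]$ consists of the sets decided by $\FO$-uniform circuits of polynomial size, unbounded fan-in and depth $O(d)$. Such circuits can perform $O(d)$ \emph{rounds} of an $\FO$ operation on a table of polynomial size. We have $\AC^i=\AC[\log^in]$, and for $i\ge1$ this agrees with the logspace-uniform class. In $\AC[d]\circ\NC^1$, the circuit receives the value of an $\NC^1$ function of the input.

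For very small $d$ we need one more kind of gate. Let $T_0(x)=x$, and let $T_{h+1}=(T_h\wedge T_h)\vee(T_h\wedge T_h)$ on four disjoint lists of arguments. Thus $T_h$ has $4^h$ arguments. The class $\ACT[d]$ is defined like $\AC[d]$, but it also allows gates that compute $T_h$, where
\[
h=\lfloor \log n/d(n)\rfloor .
\]

\begin{lemma}\label{lem:classes}
Let $d$ be a depth bound.
\begin{enumerate}
\item An $\NC^1$ predicate of $O(2^h)$ bits can be computed uniformly by a constant number of layers of an $\ACT[d]$ circuit.
\item $\NC^1\subseteq\ACT[d]$, with equality if $d$ is bounded.
\item If $d=\Omega(\log n/\log\log n)$, then $\ACT[d]=\AC[d]\circ\NC^1=\AC[d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The computation tree of an alternating machine expresses an $\NC^1$ predicate of $m$ bits uniformly as $T_{O(\log m)}$, applied to literals and constants. Moreover, $T_{j(h+1)}$ consists of $j$ layers of $T_{h+1}$, and $d(h+1)>\log n$. This gives (1) and the inclusion in (2). For bounded $d$, the converse holds because $\NC^1$ is closed under composition.

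In (3) we have $h=O(\log\log n)$. So $T_h$ consists of a constant number of layers of trees with at most $\log n$ leaves. Such a tree is evaluated in $\FO$ by quantifying over the values of all its nodes.
\end{proof}

\subsection*{Intuitionistic Propositional Logic (see e.g.\ \cite{CZ})}
Formulas are built from variables and $\bot$ with $\wedge,\vee,\to$. The length $|\phi|$ is the number of nodes in the parse tree. The fragment with $k$ variables is $\IPC_k$, and $\IPC_\infty$ is the full logic.

A \emph{model} $\M$ is a finite partial order $(U,\le)$, its \emph{frame}, together with an upward closed set of states for each variable. Preorders give nothing new, since equivalent states can be merged in $\FO$. We say that $w$ \emph{sees} $v$ if $w\le v$. We write $w\lessdot v$ if $v$ is an immediate successor of $w$.

The truth value of $\alpha$ in $w$ is denoted by $\alpha(w)$. The constant $\bot$ is false, and $\wedge,\vee$ are evaluated state by state. The formula $\alpha\to\beta$ is true in $w$ if $\alpha(v)\le\beta(v)$ for all $v\ge w$. Truth is \emph{persistent}: $w\le v$ implies $\alpha(w)\le\alpha(v)$. A \emph{p-morphism} is a map $\lambda$ between models that preserves the values of the variables and maps the states seen by $w$ onto the states seen by $\lambda(w)$. It preserves the values of all formulas.

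The \emph{depth} of a model is the largest number of states in a chain. Its \emph{branching} is the largest number of immediate successors of a state. Given $\phi$, the \emph{type} of $w$ is the set of subformulas of $\phi$ that are true in $w$. The \emph{type depth} of $(\phi,\M)$ is the largest number of different types on a chain. It is at most the depth of $\M$.

\subsection*{Formulas with One Variable}
The \emph{Rieger-Nishimura formulas} are $\bot$ and $\top$, of rank $0$, and the following formulas, whose rank is their subscript:
\[
\varphi_1=\neg a,\qquad \psi_1=a,\qquad
\varphi_{r+1}=\varphi_r\to\psi_r,\qquad \psi_{r+1}=\varphi_r\vee\psi_r .
\]
The \emph{ladder} $\Lad_N$ has the states $1,\dots,N$. State $m$ sees itself and $1,\dots,m-2$, and $a$ is true only in state $1$. The immediate successors of $m$ are $m-2$ and $m-3$, as far as these are positive.

\begin{theorem}[\cite{Nis}; {\cite[Section~3]{MW1}}]\label{thm:RN}
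Every formula $\phi$ in the variable $a$ is equivalent to exactly one Rieger-Nishimura formula. Its rank is at most $c_0\log(|\phi|+1)$, for a constant $c_0$. In the ladder, $\psi_r$ is true in $m$ iff $m\le r$, and $\varphi_r$ is true in $m$ iff $m<r$ or $m=r+1$.
\end{theorem}

The name of this formula is the \emph{Rieger-Nishimura index} of $\phi$. By the theorem, the subformulas of $\phi$ fall into $O(\log n)$ equivalence classes. Types grow along a chain, so every instance with one variable has type depth $O(\log n)$.

\subsection*{The Model Checking Problem}
We study the following problem.

\begin{center}
\begin{tabular}{ll}
\textsl{Problem:} & $\IPC_k$-\textsc{Mc}\\
\textsl{Input:} & a formula $\phi$ of $\IPC_k$, a model $\M$ and a state $s$\\
\textsl{Question:} & Is $\phi$ true in $s$?
\end{tabular}
\end{center}

The order is given as a matrix and the formula as a text, which may contain blanks. So an $\FO$ reduction can print a formula of logarithmic height if the symbol at each address of the parse tree is $\FO$-definable. Names of states that a reduction does not use become isolated states.

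We call the problem \emph{$\mathcal C$-complete in depth $O(d)$} if two conditions hold. For every constant $c$, its restriction to depth at most $c\,d(n)$ is in $\mathcal C$, and every set in $\mathcal C$ reduces to one of these restrictions. The restriction on the depth can be tested by repeated squaring in $O(1+\log d)$ rounds. This is within the bounds of Section~\ref{sec:depth}.

\section{Properties of contexts and their complexity}\label{sec:contexts}

\subsection*{Records of contexts}
A \emph{context} is a formula with exactly one occurrence of a hole $x$. We write $C[\alpha]$ for the result of filling the hole with $\alpha$, and $CD$ for $C[D]$. Every context is a product of \emph{links}
\[
x\wedge\gamma,\quad \gamma\wedge x,\quad x\vee\gamma,\quad \gamma\vee x,\quad
\gamma\to x,\quad x\to\gamma .
\]
Fix a model. For a link $\ell$, let $\ell_w$ be the unary Boolean function obtained by replacing $\gamma$ with $\gamma(w)$ and reading the connective classically. The link $\gamma\to x$ \emph{defers} at $w$ if $\gamma$ is false in $w$. The link $x\to\gamma$ \emph{defers} at $w$ if $\gamma$ is false in an immediate successor of $w$. Other links never defer.

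\begin{lemma}\label{lem:link}
Let $\ell$ be a link and $\alpha$ a formula.
\begin{enumerate}
\item If $\ell$ does not defer at $w$, then $\ell[\alpha](w)=\ell_w(\alpha(w))$.
\item If $\ell$ defers at $w$, then $\ell[\alpha](w)=\bigwedge_{w\lessdot v}\ell[\alpha](v)$.
\item If $\ell$ defers at $v$ and $w\le v$, then $\ell$ defers at $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only implications need an argument. For (1), if $\gamma$ is true in $w$, then $\gamma\to\alpha$ and $\alpha$ have the same value in $w$. If $\gamma$ is true in all $v>w$, then only $w$ can witness the failure of $\alpha\to\gamma$ in $w$.

For (2), suppose that the implication holds in all immediate successors of $w$. It suffices to show that its premise is false in $w$. For $\gamma\to\alpha$ this is the assumption. For $\alpha\to\gamma$, take $w\lessdot v$ with $\gamma(v)=0$. Then $\alpha(v)=0$, and so $\alpha(w)=0$. The other direction of (2) and part (3) follow from persistence.
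\end{proof}

Let $C=\ell^1\cdots\ell^m$, with $\ell^1$ outermost. Let $J(w)$ be the least $j$ such that $\ell^j$ defers at $w$, and let $J(w)=m+1$ if there is none. By Lemma~\ref{lem:link}(3), $w\le v$ implies $J(w)\le J(v)$. The \emph{record} of $C$ at $w$ consists of a bit $e_w$, which is $1$ iff $J(w)\le m$, and the unary Boolean functions
\[
f_w=\ell^1_w\circ\dots\circ\ell^{J(w)-1}_w,\qquad
f_{wv}=\ell^{J(w)}_v\circ\dots\circ\ell^{J(v)-1}_v\quad(w\lessdot v).
\]
An empty composition is the identity. The positions $J(w)$ are not part of the record. The next lemma shows that contexts can be applied and composed without them.

\begin{lemma}\label{lem:record}
\ \
\begin{enumerate}
\item Let $y(w)$ be the value of $\ell^{J(w)}\cdots\ell^m[\alpha]$ in $w$. Then
\[
C[\alpha](w)=f_w(y(w)),\qquad
y(w)=\begin{cases}
\alpha(w)&\text{if }e_w=0,\\
\bigwedge_{w\lessdot v}f_{wv}(y(v))&\text{if }e_w=1.
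\end{cases}
\]
\item The records of a product satisfy $e^{CD}_w=e^C_w\vee e^D_w$ and
\[
f^{CD}_w=\begin{cases}
f^C_w&\text{if }e^C_w=1,\\
f^C_w\circ f^D_w&\text{if }e^C_w=0,
\end{cases}
\qquad
f^{CD}_{wv}=\begin{cases}
f^C_{wv}&\text{if }e^C_v=1,\\
f^C_{wv}\circ f^D_v&\text{if }e^C_w=1,\ e^C_v=0,\\
f^D_{wv}&\text{if }e^C_w=0.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No link before position $J(w)$ defers at $w$, so Lemma~\ref{lem:link}(1) gives the first equation. The case $e_w=0$ is the definition of $y$. If $e_w=1$, then by Lemma~\ref{lem:link}(2), $y(w)$ is the conjunction of the values of $\ell^{J(w)}\cdots\ell^m[\alpha]$ in the immediate successors $v$. The links at the positions $J(w),\dots,J(v)-1$ do not defer at $v$. Hence the value in $v$ is $f_{wv}(y(v))$.

(2) If $C$ has $m$ links, then $J^{CD}(w)=J^C(w)$ for $e^C_w=1$, and $J^{CD}(w)=m+J^D(w)$ otherwise. Insert this into the definitions, and note that $e^C_v\le e^C_w$.
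\end{proof}

For an edge $w\lessdot v$, the tuple $(e_w,f_w,e_v,f_v,f_{wv})$ has constant size. By (2), a finite automaton computes this tuple for a product of contexts from the tuples of the factors. The same holds for the pair $(e_w,f_w)$.

\subsection*{Balanced evaluation}
An \emph{expression} is a tree that builds a formula or a context from variables and $\bot$. Its operations are joining two formulas by a connective, turning a formula into a link, multiplying two contexts, and filling a context with a formula.

An expression can be \emph{unfolded} in $\NC^1$ into the text it denotes, together with the origin of each symbol. This remains true if its leaves include symbols for unspecified formulas and contexts. A context symbol then contributes a pair of brackets. Indeed, two symbols are ordered by the operation at their least common ancestor, once we know on which side of the hole a symbol from a context argument lies. That side is read off the first node that is not a product on the path from this argument to the symbol. The positions in the text are then obtained by counting.

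\begin{theorem}[Ganardi and Lohrey \cite{GL}]\label{thm:GL}
From a formula $\phi$ one can compute in $\NC^1$ an expression of height $O(\log(|\phi|+1))$ that denotes $\phi$.
\end{theorem}

In \cite{GL} this is done in $\mathsf{TC}^0$ for terms over a finite alphabet. The result is a circuit in extended connection representation, which is shown there to be convertible into a term. We treat all variables as one symbol and recover their names by unfolding.

Suppose that $\M$ has depth at most $d$ and branching at most $b$, where $b\ge2$. A \emph{path table} for $(\M,s)$ has an entry for every sequence of at most $d$ numbers below $b$. The entry names the state reached from $s$ by choosing the immediate successors with these numbers, or says that there is none.

\begin{theorem}\label{thm:fanin2}
\ \
\begin{enumerate}
\item Given a formula $\phi$ and a frame of depth at most $d$ and branching at most $b$, $b\ge2$, one can construct in logspace a circuit of fan-in two and depth
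\[
O(\log|\phi|+d\log b)
\]
that computes the values of $\phi$ from the values of the variables.
\item If a path table is part of the input, then $\IPC_\infty$-\textsc{Mc} is in $\NC^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $b\le\max\{2,|U|\}$. Let $E$ be the expression from Theorem~\ref{thm:GL}, let $H\ge1$ be the logarithmic bound on its height, and put $t=\lceil H/d\rceil$. Cut $E$ at all depths divisible by $t$. This gives \emph{pieces} with $O(2^t)$ nodes each, and every branch meets at most $d+1$ pieces.

In a piece $P$, replace each child piece by a symbol for the formula or context it denotes. Let $u_P$ be the unfolding of the result. It has size $O(2^t)$. For a state $w$, let the table $\Delta(P,w)$ contain the following $O(2^tb)$ bits.
\begin{itemize}
\item[(a)] For each subterm of $u_P$ without the hole, its value in $w$. If the subterm is $C[\alpha]$ for a context symbol $C$, also the bit $y(w)$ of Lemma~\ref{lem:record}.
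\item[(b)] If $u_P$ has a hole, the records at $w$ of all links and context symbols on the path to the hole, and the record of their product.
\end{itemize}

\begin{claim}\label{clm:piece}
A fixed $\NC^1$ function $F$ computes $\Delta(P,w)$ from the following arguments: the piece $P$ with its variables replaced by their values in $w$, the number of immediate successors of $w$, the tables $\Delta(P',w)$ for the child pieces $P'$, and the tables $\Delta(P,v)$ for $w\lessdot v$.
\end{claim}

\noindent\emph{Proof of Claim.}
First unfold $P$. For (a), use Lemma~\ref{lem:record}(1) and
\[
(\beta\to\gamma)(w)=(\neg\beta(w)\vee\gamma(w))\wedge\bigwedge_{w\lessdot v}(\beta\to\gamma)(v).
\]
All conjunctions over $v$ in these equations are computed directly from the given tables. After that, every node of $u_P$ is a known Boolean function of the values of its children in $w$. So each bit in (a) is the value of a Boolean formula.

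For (b), the records of the context symbols are given. For a link, $e_w$ and $f_w$ are determined by the values of its formula $\gamma$ in $w$ and in the immediate successors. The bits $e_v$ and the functions $f_v$ are given. We have $f_{wv}=f_v$ if $e_w=1$ and $e_v=0$, and otherwise $f_{wv}$ is the identity. The record of the product is computed by finite automata, one for $w$ and one for each edge $w\lessdot v$. \hfill$\diamond$

\medskip
The arguments of $F$ have total length $(2^tb)^{O(1)}$. So $F$ has circuits of depth $O(t+\log b)$. Take one copy for each pair $(P,w)$. A copy depends only on copies for a child piece or for an immediate successor. Hence a path meets at most $2d+1$ copies. The total depth is $O(dt+d\log b)=O(H+d\log b)$. The size is polynomial and the wiring is computable in logspace. This proves (1).

For (2), note that $d\log b=O(\log n)$. An output bit of $F$ is computed by an alternating machine in time $O(t+\log b)$. We may assume that this machine reads just one argument bit, at the end of each computation path. Arrange the arguments in fields whose lengths are powers of two, and fill the unused fields with zeros.

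We simulate this machine while keeping, on two tapes, the address of $P$ in $E$ and the sequence of choices that leads from $s$ to $w$. If the bit to be read belongs to another table, we append $O(t+\log b)$ bits to one of the tapes and start the simulation for that bit. Whether the required piece or successor exists is guessed, and it is verified in a separate universal branch. This verification and the computation of all other argument bits are $\NC^1$ problems on the input and the two tapes, by Theorem~\ref{thm:GL} and the path table. A computation path thus consists of at most $2d+1$ simulations and one final $\NC^1$ computation. It takes time $O(\log n)$.
\end{proof}

\begin{theorem}\label{thm:index}
The Rieger-Nishimura index of a formula with one variable can be computed in $\NC^1$.
\end{theorem}

\begin{proof}
Take $c_0$ to be an integer, and let $N=c_0\log(|\phi|+1)+2$. By Theorem~\ref{thm:RN}, the formulas of rank at most $N-2$ define different subsets of $\Lad_N$, and the index can be read off the subset. The ladder has branching at most two and depth at most $N$. Its path tables have polynomial size, and an entry is computed by subtracting twos and threes. So Theorem~\ref{thm:fanin2}(2) evaluates $\phi$ in all states of $\Lad_N$ within $\NC^1$.
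\end{proof}

\section{The complexity of model checking in bounded depth}\label{sec:depth}

We first put circuits into a layered form and translate them into models. The lower bounds follow from these translations. We then give algorithms that match them.

\subsection{Layered circuits}
Let $K=4^h$. An \emph{$h$-layered circuit} has layers $0,\dots,D$. Layer $0$ consists of literals and constants, and the output lies in layer $D$. Every gate $g$ outside layer $0$ computes
\[
T_h\big(\NOR(S_1(g)),\dots,\NOR(S_K(g))\big),
\]
where the $S_r(g)$ are nonempty sets of gates of the preceding layer. For $h=0$, all these gates are NOR gates.

\begin{lemma}\label{lem:layered}
Every set in $\ACT[d]$ has uniform $h$-layered circuits of polynomial size with $D=O(d)$ and $h=\lfloor\log n/d\rfloor$. For sets in $\AC[d]$ the same holds with $h=0$.
\end{lemma}

\begin{proof}
Push the negations to the inputs. This is possible because the dual of $T_h$ arises from $T_{h+1}$ by repeating arguments. Next make a copy of every gate for each of $O(d)$ time steps. A copy reads the copies from the preceding step. Literals and constants are passed on unchanged, and all other gates start with $0$. The last copy of the output has the correct value.

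Since $T_h(x,\dots,x)=x$, a layered gate can be a single NOR, and in particular a negation. Two layers now simulate one time step. A disjunction is a negated NOR, and a conjunction is a NOR of negations. A $T_h$ gate is a layered gate whose sets $S_r$ each consist of one negated argument.
\end{proof}

\subsection{Layered circuits and intuitionistic Kripke models}
In this subsection, a circuit comes from a family as in Lemma~\ref{lem:layered}, and its input is given. The first construction refines the one in \cite{MW2}. As there, variables mark the layers, and the order is made transitive by adding all edges that skip a layer.

\begin{proposition}\label{prop:many}
From an $h$-layered circuit one can compute in $\FO$ a model of depth $D+1$, a state $s$ and a formula $\theta$ without $\bot$, such that $\theta(s)$ is the output of the circuit.
\end{proposition}

\begin{proof}
The states are the pairs $(g,r)$ of a gate $g$ and a colour $r\in\{1,\dots,K\}$. Put $(g,r)<(g',r')$ if $g'\in S_{r'}(g)$, or if the layer of $g'$ is smaller than that of $g$ by at least two. This relation is transitive.

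The variable $q$ is true in the states of layer $0$ whose gate has value $1$. The variable $p_{j,r}$ is false exactly in the states of layer $j$ with colour $r$ and in all states of the layers $j+1,\dots,D$. These variables are persistent. Define
\[
\theta_0=q,\qquad
\theta_{j+1}=T_h(\theta_j\to p_{j,1},\ \dots,\ \theta_j\to p_{j,K}).
\]
We show by induction that in each state of layer $j$, the formula $\theta_j$ has the value of the gate. Let $w$ be a state of layer $j+1$ with gate $g$. Among the states seen by $w$, the variable $p_{j,r}$ is false exactly in $w$ and in the states $(g',r)$ with $g'\in S_r(g)$. There is at least one state of the latter kind, and if $\theta_j$ is false there, then it is false in $w$. So $\theta_j\to p_{j,r}$ has the value $\NOR(S_r(g))$ in $w$. This gives the induction step.

Take $\theta=\theta_D$, and let $s$ be a state of the output gate. If $h\ge1$, then $\theta$ has height $(2h+1)D=O(\log n)$. If $h=0$, it is a chain of $D$ implications. In both cases it can be printed in $\FO$.
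\end{proof}

Next we replace the variables by formulas in two variables. The idea is due to Rybakov \cite{Ryb} and is applied to model checking in \cite{MW2}. The following version adds very little depth.

\begin{proposition}\label{prop:two}
An instance whose formula does not contain $\bot$ and uses the variables $p_1,\dots,p_m$, $m=n^{O(1)}$, can be transformed in $\FO$ into an equivalent instance with two variables. The depth grows by $O(\log^*n)$.
\end{proposition}

\begin{proof}
We add sets of new states $E_0,\dots,E_t$. The set $E_0$ consists of four maximal states that carry the four valuations of two variables $a_1,a_2$. Both variables are false everywhere else. A state $e\in E_{i+1}$ sees itself, a set $S_e\subseteq E_i$, and all of $E_0,\dots,E_{i-1}$. The sets $S_e$ are pairwise different, and $2\le|S_e|<|E_i|$.

To obtain this, start with $|E_t|=\max\{m+1,6\}$ and put $|E_i|=\log|E_{i+1}|+3$, until the size $|E_1|=6$ is reached. Then $t=O(\log^*n)$. For $E_1$, use the six two-element subsets of $E_0$. In the other cases, $S_e$ contains two fixed states, omits a third, and encodes the number of $e$ in binary on the rest.

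Choose different states $e_0,\dots,e_m$ in $E_t$. Every old state sees $E_0,\dots,E_{t-1}$ and $e_0$. For $j\ge1$, it sees $e_j$ iff $p_j$ is false in it. The order is transitive because $p_j$ is persistent.

For every new state $e$ we define a formula $\delta_e$ that is true exactly in the states that do not see $e$. For $e\in E_0$, it is the negation of the conjunction of the two literals true in $e$. For $e\in E_{i+1}$, let
\[
\delta_e=\bigwedge_{f\in E_i\setminus S_e}\delta_f\ \to\ \bigvee_{f\in S_e}\delta_f .
\]
A state makes the premise true and the conclusion false iff the part of $E_i$ that it sees is exactly $S_e$. States in $E_0,\dots,E_i$ see at most one element of $E_i$. Old states and states in $E_{i+2},\dots,E_t$ see all of $E_i$. Hence $e$ is the only such state, as required.

Now substitute $\delta_{e_0}\vee\delta_{e_j}$ for $p_j$. In old states this formula has the value of $p_j$. In new states it is true, since none of them sees two elements of $E_t$. So all substituted formulas without $\bot$ are true in the new states. These states therefore never witness the failure of an implication. By induction, all values in the old states are preserved.

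With balanced conjunctions and disjunctions over all of $E_i$, padded by $\top$ and $\bot$, the formulas $\delta_e$ have height $O(\log\log n)$. An address names one element of each $E_i$, and the symbol at this address is found by $t$ bit tests. This takes deterministic logarithmic time, so the transformation is in $\FO$.
\end{proof}

With one variable we use the gate construction of \cite{MW1}. We arrange the edges differently, so that the branching can be reduced in Section~\ref{sec:binary}.

\begin{proposition}\label{prop:one}
From a $0$-layered circuit with $D=O(\log n)$ one can compute in $\FO$ the formula $\psi_{4D+2}$, a model of depth $O(D+1)$ and a state $s$, such that $\psi_{4D+2}$ is true in $s$ iff the circuit outputs $0$.
\end{proposition}

\begin{proof}
Every state gets a \emph{level} and a list of outgoing edges. The order is reachability. A gate $g$ in layer $0$ gives one state, and a gate $g$ in layer $j\ge1$ gives three states $g',g'',g$. There are also states $c_1,\dots,c_{4D+4}$.

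\begin{center}
\begin{tabular}{l|l|l}
state & level & list\\ \hline
$c_m$ & $m$ & $c_{m-2},c_{m-3}$, then all other states of level $\le m-2$\\
$g$ in layer $0$ & $4$ & $c_2$ if $g$ has value $0$, and $c_4$ otherwise\\
$g'$ & $4j$ & the inputs of $g$\\
$g''$ & $4j+2$ & $g',\ c_{4j-1}$\\
$g$ & $4j+4$ & $g'',\ c_{4j+2}$
\end{tabular}
\end{center}

\noindent
Entries with a subscript below $1$ are omitted. The variable $a$ is true only in $c_1$.

We label the states with states of the ladder. The label of $c_m$ is $m$. A gate in layer $0$ gets the label of the state in its list. For $j\ge1$, the labels of $(g',g'',g)$ are
\[
(4j-2,\ 4j+1,\ 4j+4)\ \text{ if $g$ has value $1$},\qquad
(4j,\ 4j+2,\ 4j+2)\ \text{ otherwise}.
\]
No label exceeds the level. Apart from $c_1,c_2,c_3$, each state with label $m$ is of one of two kinds. Either its list contains the labels $m-2$ and $m-3$ and no larger one, or it contains the label $m$ and all other labels in it are at most $m-2$. By induction, a state with label $m$ sees exactly the labels $1,\dots,m-2$ and $m$. So the labelling is a p-morphism. By Theorem~\ref{thm:RN}, the output gate can serve as $s$.

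No edge raises the level, and no three consecutive edges preserve it. This bounds the depth. A state of level $m$ reaches some $c_{m'}$ with $m'\ge m-3$, and hence all states of level at most $m-5$. All other states that it reaches are reached by paths of bounded length. So the order is $\FO$-definable. The formula has logarithmic height, and the symbol at an address depends only on the length and the last two bits of the address.
\end{proof}

\subsection{Lower and upper bounds}

\begin{theorem}\label{thm:lower}
Let $d$ be a depth bound and $d'=\min\{d,\log n\}$. In depth $O(d)$ the following hold.
\begin{enumerate}
\item $\IPC_\infty$-\textsc{Mc} is $\ACT[d]$-hard under $\FO$ reductions. If $d=\Omega(\log^*n)$, then so is $\IPC_2$-\textsc{Mc}.
\item $\IPC_1$-\textsc{Mc} is $\AC[d']$-hard under $\FO$ reductions, and it is hard for $\AC[d']\circ\NC^1$ under $\NC^1$ reductions.
\end{enumerate}
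\end{theorem}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:layered} and Propositions~\ref{prop:many} and~\ref{prop:two}. For (2), apply Lemma~\ref{lem:layered} and Proposition~\ref{prop:one} to the complement of the given set. An $\NC^1$ reduction can also compute the inputs of the circuit. All instances produced may be taken to have length at least $n$. Since $d$ is nondecreasing, they satisfy the depth restriction.
\end{proof}

The main upper bound needs only a bound on the type depth.

\begin{theorem}\label{thm:upper}
For every depth bound $d$ and every constant $c$, the restriction of $\IPC_\infty$-\textsc{Mc} to type depth at most $c\,d(n)$ is in $\ACT[d]$.
\end{theorem}

\begin{proof}
Let $B=2^{h+1}$. The \emph{class} of a node $\alpha$ of the parse tree of $\phi$ is the integer $\kappa$ with $B^\kappa\le|\alpha|<B^{\kappa+1}$. Since $B^d>n$, all classes are smaller than $d$. By Lemma~\ref{lem:classes}(2), we can compute the parse tree, the classes and any other $\NC^1$ information about $\phi$ in advance.

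The algorithm maintains a table of bits $\tau(\alpha,w)$, initially $0$. A pair $(\kappa,w)$ is \emph{settled} if $\tau(\alpha,v)=\alpha(v)$ for all $\alpha$ of class at most $\kappa$ and all $v\ge w$. Pairs $(-1,w)$ are always settled. By induction on $\alpha$, a pair is settled iff these entries of $\tau$ obey the clauses in the definition of truth. So being settled is an $\FO$ property of the table.

\begin{claim}\label{clm:local}
A constant number of layers suffices to compute from $\tau$ a table $\sigma$ with the following property. If $\alpha$ has class $\kappa$, and $(\kappa-1,w)$ and all $(\kappa,v)$ with $v>w$ are settled, then $\sigma(\alpha,w)=\alpha(w)$.
\end{claim}

\noindent\emph{Proof of Claim.}
Consider the tree formed by $\alpha$ and its descendants of class $\kappa$. Evaluate it as a Boolean formula in the state $w$. Children of smaller class take their values from $\tau$. A node $\beta\to\gamma$ computes $(\neg\beta\vee\gamma)\wedge z$, where $z=\bigwedge_{v>w}\tau(\beta\to\gamma,v)$. Let $\sigma(\alpha,w)$ be the result. Under the assumptions of the claim it equals $\alpha(w)$.

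The leaves of this tree are disjoint subformulas of length at least $B^\kappa$. So there are fewer than $B$ leaves, fewer than $B$ nodes with two children, and fewer than $2B$ maximal paths of nodes with one child.

A node on such a path computes a unary Boolean function. If the function is not constant, then it is the negation when the path enters the premise of an implication, and the identity otherwise. The parity of the number of such premises on every segment of a path depends only on $\phi$ and is known in advance. The function of the whole path is therefore computable in $\FO$. If there is a constant node, take the outermost one and apply the parity above it. If there is none, use the parity of the whole path.

After the paths are contracted, a Boolean formula of length $O(B)$ remains. Its shape depends only on $\phi$ and is known in advance. Its operations and leaf values are computable in $\FO$. Lemma~\ref{lem:classes}(1) evaluates it in a constant number of layers. \hfill$\diamond$

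\medskip
A round has two steps. Each step acts simultaneously on all entries $\tau(\alpha,w)$ for which $(\kappa,w)$ is not settled at the start of that step, where $\kappa$ is the class of $\alpha$.
\begin{itemize}
\item[(a)] Replace $\tau(\alpha,w)$ by $\sigma(\alpha,w)$.
\item[(b)] Replace $\tau(\alpha,w)$ by the conjunction of all $\tau(\alpha,u)$ such that $u\ge w$ and $(\kappa,u)$ is settled.
\end{itemize}
A settled pair stays settled, because none of the entries it refers to is changed. Let $\rho(w)$ be the largest number of types on a chain that starts in $w$.

\begin{claim}
After $\kappa+\rho(w)$ rounds, $(\kappa,w)$ is settled.
\end{claim}

\noindent\emph{Proof of Claim.}
We use induction on $\kappa+\rho(w)$. Before this round, $(\kappa-1,w)$ is settled, and so is every $(\kappa,u')$ with $\rho(u')<\rho(w)$. Let $v\ge w$, and choose $u\ge v$ maximal among the states with the type of $v$. Every $u'>u$ has a strictly larger type, so $\rho(u')<\rho(u)\le\rho(w)$. By Claim~\ref{clm:local}, $(\kappa,u)$ is settled after step (a).

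Suppose that $(\kappa,v)$ is not yet settled, and let $\alpha$ have class $\kappa$. Step (b) sets $\tau(\alpha,v)$ to a conjunction of correct values of $\alpha$ in states seen by $v$. By persistence, each of them is at least $\alpha(v)$. One of them is $\alpha(u)=\alpha(v)$. So the new entry is correct. \hfill$\diamond$

\medskip
Run $(c+1)d$ rounds. If some pair is still not settled, then the type depth is too large, and we reject. Otherwise $\tau$ is correct. We then test the type depth by repeated squaring and return $\tau(\phi,s)$.
\end{proof}

In the remaining cases, all work on the formula can be done before the model is inspected.

\begin{theorem}\label{thm:few}
Let $d$ be a depth bound. Suppose that $k=1$, or that $k$ is finite and $d=o(\log^*n)$. Then for every integer $c$, the restriction of $\IPC_k$-\textsc{Mc} to depth at most $c\,d(n)$ is in $\AC[\min\{d,\log n\}]\circ\NC^1$.
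\end{theorem}

\begin{proof}
Put $m=c\,d(n)$, and first let $k=1$. Maximal states satisfy $\psi_2=\neg a\vee a$. If all $v>w$ satisfy $\psi_{2j}$, then $w$ satisfies $\varphi_{2j}$ or $\varphi_{2j}\to\psi_{2j}$, and hence $\psi_{2j+2}$. So $\psi_{2m}$ holds throughout a model of depth at most $m$, and with it every Rieger-Nishimura formula of larger rank.

Compute the index of $\phi$ by Theorem~\ref{thm:index}. If the rank exceeds $2m$, then $\phi$ is true in $s$. Otherwise the rank is $O(\min\{d,\log n\})$. We then evaluate the Rieger-Nishimura formulas up to this rank in all states, with one round for each rank.

Now let $k$ be finite and $d=o(\log^*n)$. Define recursively
\[
\desc(w)=\big(\{p: p(w)=1\},\ \{\desc(v):v>w\}\big).
\]
The descriptions that occur in models of depth at most $m$ form a model $\mathcal D_m$ of depth $m$. The first component gives the true variables, and the second gives the strictly later states. The map $\desc$ is a p-morphism into $\mathcal D_m$.

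The number $u_j$ of all nested pairs of this form with nesting at most $j$ satisfies $u_0=0$ and $u_{j+1}=2^{k+u_j}$. Since $m=o(\log^*n)$, we have $u_m\le\log\log n$ for large $n$. Such a pair is a description iff the relation it generates is transitive and the variables are persistent. So $\mathcal D_m$ and its path tables can be constructed from $m$ in deterministic time $O(\log n)$. By Theorem~\ref{thm:fanin2}(2), the values of $\phi$ in $\mathcal D_m$ are computable in $\NC^1$. Finally, $m$ rounds determine $\desc(w)$ for all states $w$ of the input model, and we look up $\desc(s)$.
\end{proof}

\section{Some notes on models with branching two}\label{sec:binary}

On frames of branching two, Theorem~\ref{thm:fanin2}(1) gives circuits of depth $O(\log|\phi|+d)$. For polylogarithmic depth there is a matching lower bound. The proof uses a depth-universal circuit, as introduced by Cook and Hoover \cite{CH}. We choose one whose reachability relation is easy to compute.

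\begin{theorem}\label{thm:NCi}
For $i\ge2$, $\IPC_\infty$-\textsc{Mc} on models of branching at most two is $\NC^i$-complete in depth $O(\log^in)$ under logspace reductions.
\end{theorem}

\begin{proof}
Consider a circuit of polynomial size, fan-in two and depth $O(\log^in)$, with given inputs. As in Lemma~\ref{lem:layered}, convert it in logspace into a layered NOR circuit of fan-in at most two. By padding, every layer has $2^m$ gates, where $m=\Theta(\log n)$ is odd. By adding pairs of negations, the number of the last layer becomes a multiple of $m$. Call the layers $0,m,2m,\dots$ \emph{stages}.

Unfold each gate of a later stage into a complete binary NOR tree of height $m$, whose leaves are gates of the preceding stage. Replace each leaf by a \emph{selector}. This is a complete binary tree of height $m$ whose $2^m$ leaves have one edge each, leading to the $2^m$ gates of the preceding stage in order. In a selector, switch off all nodes that are not on the path to the required gate. All other nodes are on. Let every node compute the NOR of those children that are on. A selector then negates $m+1$ times, so it returns the value of the required gate.

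The resulting network has $O(\log^in)$ layers. Its graph depends only on $m$ and the number of stages. The switches and the values in stage $0$ are computable in logspace, hence in $\NC^2$. Given these, a fixed uniform circuit of depth $O(\log^in)$ evaluates the network. Applied to the circuit of Theorem~\ref{thm:fanin2}(1), this proves the upper bound. The restrictions on depth and branching can be tested in $\NC^2$.

For the lower bound, build the network for an $\NC^i$ circuit and order its nodes by reachability. The branching is at most two. A node reaches its descendants in its own tree, the gates of the preceding stage whose numbers are compatible with its address, and the trees of those gates. It also reaches all gates of earlier stages and their trees. So the order is computable in logspace.

Let $q$ be true in the nodes of layer $0$ with value $1$. Let $p_j$ be true exactly in the layers $0,\dots,j-1$ of the network. Let $q_j$ be true in these layers and in the nodes of layer $j$ that are on. Put $\theta_0=q$ and
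\[
\theta_{j+1}=(\theta_j\wedge q_j)\to p_j .
\]
Among the states seen by a node of layer $j+1$, those with $q_j$ true and $p_j$ false are exactly its children that are on. By induction, $\theta_j$ gives the values of the nodes in layer $j$.
\end{proof}

In Theorem~\ref{thm:fanin2}(1), depth cannot be replaced by type depth unless $\mathsf L=\AC^1$. This follows from the next strengthening of the lower bound in \cite{MW1}.

\begin{theorem}\label{thm:onebinary}
$\IPC_1$-\textsc{Mc} is $\AC^1$-hard under $\FO$ reductions on models of branching at most two.
\end{theorem}

\begin{proof}
Take the model of Proposition~\ref{prop:one}. Replace each state $x$ with a list $v_1,\dots,v_r$, $r>2$, by a chain of states $x_2,\dots,x_r=x$. The list of $x_2$ is $v_1,v_2$. For $j>2$, the list of $x_j$ is $x_{j-1},v_j$.

Only states $c_m$ and $g'$ are affected. In the chain of $c_m$, all states get the label $m$. In the chain of $g'$, the state $x_j$ gets the largest label among $v_1,\dots,v_j$. Each of these states is of one of the two kinds in the proof of Proposition~\ref{prop:one}. So the labelling is still a p-morphism.

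Name $x_j$ by the pair $(x,v_j)$, and order the lists by name after their prescribed first entries. The state $x_j$ sees $x_2,\dots,x_j$, and it sees all states that were reachable from $v_1,\dots,v_j$, together with their chains. This is an $\FO$ definition of the new order.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:few} together give the classification by depth and number of variables.

\begin{theorem}\label{thm:main}
Let $d$ be a depth bound and $1\le k\le\infty$.
\begin{enumerate}
\item If $k=\infty$, or if $k\ge2$ and $d=\Omega(\log^*n)$, then $\IPC_k$-\textsc{Mc} is $\ACT[d]$-complete in depth $O(d)$ under $\FO$ reductions.
\item If $k=1$, or if $k<\infty$ and $d=o(\log^*n)$, then $\IPC_k$-\textsc{Mc} is complete for $\AC[\min\{d,\log n\}]\circ\NC^1$ in depth $O(d)$ under $\NC^1$ reductions.
\end{enumerate}
\end{theorem}

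For bounded $d$ both classes are $\NC^1$, and hardness under $\FO$ reductions holds by \cite{Buss}. For $d=\Omega(\log n/\log\log n)$ they are $\AC[d]$ and $\AC[\min\{d,\log n\}]$ by Lemma~\ref{lem:classes}, and $\FO$ reductions suffice by Theorem~\ref{thm:lower}. In particular we have the following.

\begin{theorem}\label{thm:ACi}
The following hold under $\FO$ reductions.
\begin{enumerate}
\item For $1\le k\le\infty$, $\IPC_k$-\textsc{Mc} is $\AC^1$-complete in depth $O(\log n)$, and also in type depth $O(\log n)$.
\item For $2\le k\le\infty$ and $i\ge1$, $\IPC_k$-\textsc{Mc} is $\AC^i$-complete in depth $O(\log^in)$.
\end{enumerate}
\end{theorem}

Every instance with one variable has type depth $O(\log n)$. So the case $k=1$ of part (1) contains the theorem of Mundhenk and Wei\ss. The contribution of the formula to its complexity is determined by our last result.

\begin{theorem}\label{thm:validity}
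The validity problem and the equivalence problem for $\IPC_1$ are $\NC^1$-complete under $\FO$ reductions.
\end{theorem}

Both problems are decided by comparing indices, so Theorem~\ref{thm:index} gives the upper bound. For the lower bound, a formula without variables is intuitionistically valid iff it is classically true, and \cite{Buss} applies. In algebraic terms, the word problem of the free Heyting algebra on one generator has the same complexity as that of the two-element Boolean algebra. The step from $\NC^1$ to $\AC^1$ in model checking is caused by the model alone.

One case with bounded branching remains open. For branching two and depth $O(\log n)$, Theorem~\ref{thm:fanin2} puts model checking into $\mathsf L$, and into $\NC^1$ if a path table is supplied. We do not know whether it is in $\NC^1$ when only the matrix of the order is given.

\end{document}
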